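# Exact survival asymptotics for random walks in the presence of disorder and weak traps

Claude

*Autonomous unpublished manuscript*

**Abstract.** A walker hops on $\mathbb Z^d$ with random probabilities, symmetric or not, and is trapped with probability $\varepsilon$ whenever it fails to move. For $d=1$ and fixed $\varepsilon$, Sire found that the averaged survival probability decays as $\exp[-Ct^{1/3}\log^{2/3}t]$, and proved a lower bound of this form. We prove this law and its $d$-dimensional version with exact constants, and we show that for weak trapping it is preceded by a different law. For $\varepsilon^{-1}\ll t\ll\varepsilon^{-(d+2)}$, up to logarithms, the decay is $\exp[-C(\varepsilon t)^{d/(d+1)}\log^{1/(d+1)}(\varepsilon t)]$. The exact constant is that of a cube surrounded by reflecting walls. The crossover between the two laws is obtained in closed form for $d=1$, and as a deterministic variational problem for symmetric hopping in any dimension.

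PACS numbers: 05.40.Fb, 05.60.Cd, 02.50.Ey

## I. Introduction

The survival of a diffusing particle among random traps is governed at large times by rare regions. For static traps, Donsker and Varadhan [2] proved that the averaged survival probability satisfies

$$-\log n(t)\sim C\,t^{d/(d+2)} .\tag{1}$$

A trap-free region, or clearing, of size $R$ has probability $e^{-cR^d}$, and a particle remains in it with probability $e^{-c't/R^2}$. Optimizing over $R$ gives Eq. (1) [3], and the best shape is a ball. If the trap strengths have a density that behaves as a power law at zero, no region is exactly trap-free and a logarithmic correction appears. It was studied by Luck and Nieuwenhuizen [4], and its leading form was proved by Biskup and König [5] for a simple random walk in an independent random potential.

A second family of models lets the potential become weak as $t$ grows [6,7]. The hopping is not random in these models, so a clearing is always bounded by an absorbing medium.

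Hopping disorder offers another possibility, since the environment can hold the walker back from the traps. Gantert, Popov and Vachkovskaia [8] showed that trap-free valleys dominate when such valleys can exist. Junk [9] distinguished three regimes of decay for one-dimensional walks killed with a fixed probability when they do not move. In the model of Giacometti and Murthy [10] and of Sire [1], no barrier is free of traps, because whatever is removed from the hopping probabilities feeds the trapping rate.

In the present article we determine the decay in this last model as a joint function of time and trapping strength. Confinement by barriers turns out to be decisive over a long range of times, where it changes the exponent in Eq. (1).

## II. Model and known results

Let $e$ run over the $2d$ unit vectors of $\mathbb Z^d$, and put $D=1/(2d)$. A particle at $x$ hops to $x+e$ with probability

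$$w_{x,x+e}=D(1-\xi_{x,e}),$$

where $1-\xi_{x,e}$ has density $(1-\beta)v^{-\beta}$ on $(0,1)$, with $\beta<1$. Write $\bar\xi_x=D\sum_e\xi_{x,e}$. The particle stays at $x$ with probability $\gamma\bar\xi_x$ and disappears with probability $\varepsilon\bar\xi_x$, where $\varepsilon=1-\gamma\in(0,1]$.

In the non symmetric model all the $\xi_{x,e}$ are independent. In the symmetric model $\xi_{x,e}=\xi_{x+e,-e}$, and different bonds are independent. The number of independent variables per site is thus

$$\kappa=d\ \ \text{(symmetric)},\qquad \kappa=2d\ \ \text{(non symmetric)}.$$

For $d=1$ this is the model of Ref. [1]. Let $P$ be the transition matrix and $\langle\cdots\rangle$ the average over the environment $\omega$. The survival probability and the survival return probability are

$$n(t)=\Big\langle\sum_yP^t(0,y)\Big\rangle,\qquad P_s(t)=\langle P^t(0,0)\rangle\le n(t).$$

A heuristic argument in Ref. [10] gave $\log P_s\approx-C\sqrt t$. Sire [1] disproved this by showing, for the symmetric chain, that

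$$-\log n(t)\le(1+o(1))\,(3\pi^2t/2)^{1/3}\log^{2/3}t .\tag{2}$$

He supported the opposite bound, without a constant, by a Laplace transform argument that he presented as not rigorous. He also proposed the law $t^{d/(d+2)}\log^{2/(d+2)}t$ in dimension $d$, and argued that it is insensitive to $\beta$, $\gamma$ and the symmetry.

We let $t\to\infty$ through even integers. The parameter $\varepsilon$ is constant during the walk, but it may depend on the final time $t$, subject only to

$$\log(\varepsilon t)/\log\log t\to\infty .\tag{3}$$

This includes fixed $\varepsilon$, and $\varepsilon=t^{-\alpha}$ for every $\alpha<1$. We write $a\sim b$ if $a/b\to1$, and $a\asymp b$ if $a/b$ is bounded above and below. Define

$$L=\min\Big\{\Big(\frac{\varepsilon t}{\log\varepsilon t}\Big)^{\frac1{d+1}},\Big(\frac{t}{\log\varepsilon t}\Big)^{\frac1{d+2}}\Big\},\quad W=L^d\log\varepsilon t,\quad \ell=\log\frac{\varepsilon t}{W},\quad X=\frac{\varepsilon^{d+2}t}{\log\varepsilon t}.$$

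Let $\lambda_d$ be the lowest Dirichlet eigenvalue of $-\nabla^2$ in the ball of unit volume. Finally, set

$$V_-(\lambda)=\int_{[-\varepsilon,\varepsilon]^d}\frac{dp}{(2\lambda+|p|^2/d)^d},\qquad V_+(\lambda)=\Big[\int_{-\varepsilon}^{\varepsilon}\frac{dp}{2\lambda+p^2}\Big]^d,$$

and $F_\pm=\min_{\lambda>0}[t\lambda+\kappa\ell V_\pm(\lambda)]$.

**Theorem 1.** *Assume Eq. (3), and let $S$ be either $-\log n(t)$ or $-\log P_s(t)$, in either model. Then $S\asymp W$, and the following statements hold.*

*(a) If $X\to0$,*

$$S\sim\Big(\frac{d+1}{d}\,\varepsilon t\Big)^{\frac d{d+1}}\big(\kappa\log\varepsilon t\big)^{\frac1{d+1}} .\tag{4}$$

*(b) If $X\to\infty$,*

$$S\sim\frac{d+2}2\Big(\frac{\lambda_dt}{d^2}\Big)^{\frac d{d+2}}\Big[\kappa\log\big(\varepsilon t^{\frac2{d+2}}\big)\Big]^{\frac2{d+2}} .\tag{5}$$

*(c) If $X$ is bounded, $(1-o(1))F_-\le S\le(1+o(1))F_+$.*

*(d) If $d=1$, whatever the behavior of $X$,*

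$$S\sim\min_{k>0}\Big[\frac{tk^2}2+\frac{2\kappa\ell}{k}\arctan\frac\varepsilon k\Big].\tag{6}$$

For symmetric hopping the crossover can be determined in every dimension. For $\psi\ge0$ of finite support, let

$$\mathcal E(\psi)=D\sum_{\text{bonds }xy}\min\big\{(\psi_x-\psi_y)^2,\ \varepsilon(\psi_x^2+\psi_y^2)\big\},$$

and let $\lambda_\varepsilon(N)$ be the infimum of $\mathcal E(\psi)/\sum_x\psi_x^2$ over nonzero $\psi$ supported on at most $N$ sites.

**Theorem 2.** *In the symmetric model, under Eq. (3) alone,*

$$S\sim G:=\min_{N\ge1}\,[\,t\lambda_\varepsilon(N)+d\,\ell N\,].$$

For fixed $\varepsilon$ and $d=1$, Eq. (5) reads $S\sim(3\pi^2t/2)^{1/3}(\kappa\log t)^{2/3}$. Thus Eq. (2) is sharp, and the non symmetric amplitude is larger by a factor $2^{2/3}$. Part (b) at fixed $\varepsilon$ is the counterpart, for random hopping, of the moment asymptotics of Ref. [5].

The regime (a) and the crossover have, to our knowledge, not been described before. On the chain, Eq. (4) gives $S\sim\sqrt{2\kappa\,\varepsilon t\log\varepsilon t}$. The exponent $1/2$ proposed in Ref. [10] therefore does occur, although for weak trapping only and for another reason.

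Section III bounds $P_s$ from below by constructing environments. Section IV bounds $n$ from above by showing that no environment does better. Section V proves Theorem 2. The physical picture is given at the start of Sections III and IV, and can be read separately from the proofs.

## III. Exact lower bounds for the survival return probability

Take a cube of side $R$ in which all the $\xi$ are small, and suppress the hops leading out of it. A walker spread uniformly over the cube attempts a suppressed hop at rate $1/R$, so it is trapped at rate $\varepsilon/R$. This beats the rate $1/R^2$ of a clearing without walls when $\varepsilon R\ll1$.

The walls are cheap, as they involve only a surface. The main cost is to make $\kappa R^d$ variables small, at a price $\ell$ each. Minimizing $\varepsilon t/R+\kappa\ell R^d$ gives Eq. (4).

A length scale with exponent $1/(d+1)$ also arises for walks penalized by the boundary of their range [11]. The balance is different there, being between $t/R^2$ and $R^{d-1}$.

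### A. Preliminaries

It suffices to prove each statement along sequences on which $X$ has a limit in $[0,\infty]$. The constants $c,C$ may depend on $d$, $\beta$ and this sequence, but not on $t$ or $\omega$.

The definitions give

$$\Lambda:=\frac Wt=\min\Big\{\frac\varepsilon L,\frac1{L^2}\Big\},\qquad \eta:=\frac\Lambda\varepsilon=e^{-\ell}\le\frac1L,\qquad \ell\asymp\log\varepsilon t .$$

The product $\varepsilon L$ tends to $0$, stays bounded, or tends to $\infty$ exactly when $X$ does. Moreover,

$$\ell\sim\frac{\log\varepsilon t}{d+1}\quad(X\text{ bounded}),\qquad \ell\sim\log\big(\varepsilon t^{\frac2{d+2}}\big)\quad(X\to\infty).\tag{7}$$

By Eq. (3), $L$ exceeds every power of $\log t$, and $\log\log t=o(\ell)$.

For $0<a\le1$ we have $\operatorname{Prob}(\xi\le a)\asymp a$ and $\operatorname{Prob}(1-\xi\le a)=a^{1-\beta}$. Put $\eta_1=\eta/\log t$. Then

$$\operatorname{Prob}(\xi\le\eta_1)=e^{-(1+o(1))\ell},\qquad \varepsilon\eta_1=o(\Lambda).$$

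Let $\Delta u(x)=D\sum_e[u(x+e)-u(x)]$. We write $|\nabla g|\le\sigma$ if $g$ changes by at most $\sigma$ across every bond, and $(f,g)=\sum_xf(x)g(x)$. Wherever $u(x)>0$,

$$1-\frac{Pu}{u}(x)=-\frac{\Delta u}{u}(x)+D\sum_e\xi_{x,e}\Big[\frac{u(x+e)}{u(x)}-1+\varepsilon\Big].\tag{8}$$

We denote by $P_A$ the restriction of $P$ to a set $A$.

**Lemma 1.** *Let $A$ be a connected set with at least two sites and graph diameter $j\le CL$. Let $u>0$ on $A$ and $0\le\lambda\le C\Lambda$. Suppose that, on an event of probability at least $e^{-H}$, all hopping probabilities inside $A$ are at least $D/2$ and $P_Au\ge(1-\lambda)u$. Then $-\log P_s(t)\le H+t\lambda+o(W)$.*

*Proof.* Translate $A$ so that $u$ is largest at $0$. Then $\sum_yP_A^r(0,y)\ge(1-\lambda)^r$ for every $r$. Take $r=t/2-j$.

From any $y\in A$ the walker can return to $0$ along a path of at most $j$ steps, which has probability at least $(D/2)^j$. Hence some $r'\in[r,t/2]$ satisfies

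$$P^{r'}(0,0)\ge e^{-CL}(1-\lambda)^{t/2}.$$

Use this loop twice, and spend the remaining even number of steps going back and forth on one bond. This gives $P^t(0,0)\ge e^{-CL}(1-\lambda)^t$. Both $L$ and $t\lambda^2$ are $o(W)$. ∎

### B. Clearing with reflecting walls

With $k=\sqrt{2\lambda}$ we have $V_+(\lambda)=R^d$, where

$$R=\frac2k\arctan\frac\varepsilon k\asymp\min\Big\{\frac{\varepsilon}{k^2},\frac1k\Big\}.$$

The choice $\lambda=\Lambda$ gives $R\asymp L$, so $F_+\le CW$. At the minimizer both terms of $F_+$ are therefore at most $CW$, which forces

$$\lambda\asymp\Lambda,\qquad R\asymp L .\tag{9}$$

This holds for any behavior of $X$.

Now suppose that $X$ is bounded, and take the minimizing $\lambda$. Then $\varepsilon$ and $k$ are $O(1/L)$, the ratio $\varepsilon/k$ is bounded, and $k^2\le C\varepsilon/L$. Set

$$M=\lceil R\rceil+1,\qquad A=\{1,\dots,M\}^d,\qquad u(x)=\prod_{i=1}^d\cos\Big[k\Big(x_i-\frac{M+1}2\Big)\Big].$$

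The angle $y=k(M-1)/2$ satisfies $0\le y-\arctan(\varepsilon/k)\le k$. It follows that $u$ is positive on $A$ and on its neighbors, and that $|\nabla\log u|\le k\tan(y+k)\le C\varepsilon$ there.

Across a bond leaving $A$, the ratio $u(x+e)/u(x)$ equals

$$\cos k-\tan y\,\sin k\le\cos k-\varepsilon\,\frac{\sin k}k\le1-\varepsilon .$$

Impose $\xi\le\eta_1$ on the bonds inside $A$, and $1-\xi\le1/t$ on the bonds leaving $A$. This event has probability at least $e^{-H}$, with

$$H=(1+o(1))\kappa\ell R^d+O(L^{d-1}\log t)=\kappa\ell V_+(\lambda)+o(W).$$

In Eq. (8), the first term is $1-\cos k\le\lambda$. The inner bonds contribute at most $C\varepsilon\eta_1$, and the bonds leaving $A$ contribute at most $0$. Replacing $P$ by $P_A$ adds at most $1/t=o(\Lambda)$. Thus $P_Au\ge(1-\lambda-o(\Lambda))u$, and Lemma 1 gives

$$-\log P_s(t)\le F_++o(W)\qquad(X\text{ bounded}).\tag{10}$$

### C. Clearing without walls

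Suppose that $X\to\infty$, so that $\Lambda=L^{-2}$. Define

$$F_\infty=\min_{R>0}\Big[\frac{tD\lambda_d}{R^2}+\kappa\ell R^d\Big]=\frac{d+2}2\Big(\frac{\lambda_dt}{d^2}\Big)^{\frac d{d+2}}(\kappa\ell)^{\frac2{d+2}} .\tag{11}$$

The minimizer satisfies $R\asymp L$. Let $A$ consist of the lattice points in the ball of volume $R^d$ centered at $0$. Let $\phi>0$ be the ground state of $-\Delta$ on $A$, extended by zero, and let $\lambda_A$ be its eigenvalue. Sampling smooth trial functions in the Rayleigh quotient gives $\lambda_A\le(1+o(1))D\lambda_d/R^2$.

Impose $\xi_{x,e}\le\eta_1$ for all $x\in A$ and all $e$. This costs $H=\kappa\ell R^d+o(W)$.

The remaining disorder creates a small drift, which we absorb by taking $u=\phi^{1+\zeta}$ with $\zeta=1/\log t$. For $x\in A$, the ratios $r_e=\phi(x+e)/\phi(x)$ satisfy $D\sum_e(r_e-1)=-\lambda_A$, so they lie in $[0,2d]$. On this interval,

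$$r^{1+\zeta}-1\ge(1+\zeta)(r-1)+c\zeta(r-1)^2,\qquad |r^{1+\zeta}-1|\le C|r-1| .$$

Consequently,

$$\frac{P_Au}{u}=1+D\sum_e(1-\xi_{x,e})(r_e^{1+\zeta}-1)-\varepsilon\bar\xi_x\ \ge\ 1-(1+\zeta)\lambda_A-\frac{C\eta_1^2}\zeta-\varepsilon\eta_1 .$$

Since $\eta_1^2/\zeta\le\Lambda/\log t$, Lemma 1 gives

$$-\log P_s(t)\le F_\infty+o(W)\qquad(X\to\infty).\tag{12}$$

## IV. Large time behavior of the survival probability

We must now exclude all other strategies, including irregular walls and, in the non symmetric model, drifts and circulating currents.

The key is the sign of the bracket in Eq. (8). If $|\nabla\log u|\le\varepsilon$, the bracket is nonnegative, so any benefit from modified hopping is paid for by trapping. Such test functions give bounds valid in every environment.

We first show that the survivors occupy a set on which all the $\xi$ are small. We then construct a test function adapted to this set, whatever its shape.

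### A. General results

Put $S_\omega=-\log\sum_yP^t(0,y)$. Let $\mu(x)$ be the mean number of visits to $x$ at times $0,\dots,t-1$, for the walk in $\omega$ conditioned to survive until time $t$. The measure $\mu$ has total mass $t$ and is supported in $[-t,t]^d$.

The next inequality is a finite-time form of the test function bound of Donsker and Varadhan.

**Lemma 2.** *For bounded $g$ and $u=e^g$, with $\operatorname{osc}g=\sup g-\inf g$,*

$$(\mu,\,1-Pu/u)\le S_\omega+\operatorname{osc}g .\tag{13}$$

*In particular $\varepsilon(\mu,\bar\xi)\le S_\omega$, and*

$$(\mu,\,-\Delta u/u)\le S_\omega+\operatorname{osc}g\qquad\text{if }|\nabla g|\le\varepsilon .\tag{14}$$

*Proof.* For a path $x_0=0,x_1,\dots,x_t$, set $Y=\prod_{r<t}u(x_{r+1})/Pu(x_r)$. The kernel $P(x,y)u(y)/Pu(x)$ is stochastic, so the conditional mean of $Y$ given survival is $e^{S_\omega}$. By Jensen's inequality, the conditional mean of $\log Y$ is at most $S_\omega$. On the other hand,

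$$\log Y=g(x_t)-g(x_0)-\sum_{r<t}\log\frac{Pu}{u}(x_r)\ge-\operatorname{osc}g+\sum_{r<t}\Big(1-\frac{Pu}{u}\Big)(x_r).$$

This proves Eq. (13). The other two statements follow from Eq. (8), using $g=0$ for the first and $e^z-1+\varepsilon\ge z+\varepsilon$ for the second. ∎

**Lemma 3.** *Fix $B$. If $S_\omega\le BW$, then for every $z\in\mathbb Z^d$,*

$$\|\mu(\cdot+z)-\mu\|_1\le Ct\sqrt{|z|/L}.$$

*Proof.* Let $p_\tau$ be the kernel of $e^{\tau\Delta}$. It is a product of one-dimensional unimodal kernels of height at most $C/\sqrt\tau$. Hence $\|p_\tau(\cdot+e)-p_\tau\|_1\le C/\sqrt\tau$.

For $1\le\tau\le L^2$, put $f=\operatorname{sign}(\mu-p_\tau*\mu)$ and $h=\int_0^\tau p_r*f\,dr$. Then

$$-\Delta h=f-p_\tau*f,\qquad |h|\le\tau,\qquad|\nabla h|\le C_0\sqrt\tau .$$

Let $\sigma=\Lambda L=\min\{\varepsilon,1/L\}$, and apply Eq. (14) to $g=\sigma h/(C_0\sqrt\tau)$. Here $\operatorname{osc}g\le C$, $-\Delta u/u\ge-\Delta g-\sigma^2$, and $t\sigma^2\le W$. We obtain

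$$\|\mu-p_\tau*\mu\|_1\le\frac{C\sqrt\tau\,W}{\sigma}=\frac{Ct\sqrt\tau}L .$$

It follows that $\|\mu(\cdot+z)-\mu\|_1\le Ct(\sqrt\tau/L+|z|/\sqrt\tau)$. For $1\le|z|\le L$, choose $\tau=|z|L$. For other $z$ the claim is trivial. ∎

### B. The region occupied by the survivors

Divide $\mathbb Z^d$ into cubic cells of side $m=\lceil\log t\rceil$, and put $\eta_2=\eta(\log t)^{d+1}$. Call a cell *clear* if $\xi_{x,e}\le\eta_2$ for all its sites $x$ and all $e$. Let $\mathcal C$ be the union of the clear cells that meet $[-t,t]^d$.

At most $(3t)^d$ cells meet this box. Each can be assigned $\kappa m^d$ of its variables, with no variable assigned twice; in the symmetric model take the bonds in the positive directions. Hence, uniformly in $N$,

$$\operatorname{Prob}(|\mathcal C|\ge N)\le\big[(3t)^d(C\eta_2)^{\kappa m^d}\big]^{\lceil N/m^d\rceil}\le e^{-(1-o(1))\kappa\ell N}.\tag{15}$$

Section III gives $n(t)\ge e^{-CW}$. We may therefore fix $B$ so large that the environments with $S_\omega>BW$ or $|\mathcal C|>BL^d$ contribute at most half of $n(t)$. Call the other environments *relevant*. Since $\log(BL^d)=o(W)$, Eq. (15) yields

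$$-\log n(t)\ge\inf_{\omega\text{ relevant}}\big[S_\omega+\kappa\ell|\mathcal C|\big]-o(W).\tag{16}$$

All error terms below are uniform over relevant environments.

**Lemma 4.** *In a relevant environment, $\mu(\mathcal C^c)\le Ct/\log t$.*

*Proof.* Each cell $Q$ that is not clear contains a site $x_Q$ with $\bar\xi_{x_Q}>D\eta_2$. Also,

$$\mu(Q)\le m^d\mu(x_Q)+\sum_{|z|_\infty<m}|\mu(x_Q+z)-\mu(x_Q)| .$$

Sum over these cells. Lemma 2 gives $(\mu,\bar\xi)\le Bt\eta$, which controls the first term, and Lemma 3 controls the second. We find

$$\mu(\mathcal C^c)\le Cm^dt\Big(\frac\eta{\eta_2}+\sqrt{\frac mL}\Big)\le\frac{Ct}{\log t}.\qquad∎$$

We shall also use an elementary truncation.

**Lemma 5.** *Fix $\delta\in(0,1)$, and let $|\mathcal C|\le BL^d$. Let $\nu\ge0$ have total mass $t$, with $\nu(\mathcal C^c)\le\delta t$. Put $\psi=\sqrt{1+\nu}$ and $h^2=\sqrt\delta\,t/L^d$. For large $t$,*

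$$|\{\psi>h/2\}|\le|\mathcal C|+8\sqrt\delta\,L^d,\qquad\sum_x(\psi_x-2h)_+^2\ge(1-C\delta^{1/4})\,t .$$

*Proof.* We have $h\to\infty$, so $\psi>h/2$ implies $\nu>h^2/8$. At most $8\delta t/h^2$ sites outside $\mathcal C$ have this property. For the second bound, sum the inequality $(\psi-2h)_+^2\ge\psi^2-4h\psi$ over $\mathcal C$, and use $\sum_{\mathcal C}\psi\le C\sqrt{tL^d}$. ∎

### C. Weak trapping: a bound by mass transport

In this subsection $X$ is bounded. Hence $\varepsilon\to0$, $\varepsilon\le C\Lambda L$ and $\varepsilon^2\le C\Lambda$.

We adapt the proof of the isoperimetric inequality by gradients of convex functions, surveyed by Cabré [12] and developed on lattices in Ref. [13]. The equipartition in the first step below is that of Aurenhammer, Hoffmann and Aronov [14]. The additional ingredient is a weight on the slopes, chosen to compensate the quadratic term in $-\Delta e^g/e^g$.

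**Lemma 6.** *Let $\varepsilon\le1/2$ and $\lambda>0$. Let $A\subset\mathbb Z^d$ be nonempty, with $|A|\le V_-(\lambda)$. There is a function $\varphi$ on $\mathbb Z^d$ with $|\nabla\varphi|\le\varepsilon$ such that $v=e^{-\varphi}$ satisfies*

$$-\frac{\Delta v}v\ge-C\varepsilon^2\ \text{ on }\mathbb Z^d,\qquad-\frac{\Delta v}v\ge(1-2\varepsilon)\lambda-C\varepsilon^3\ \text{ on }A .$$

*Proof.* Let $J=[-\varepsilon,\varepsilon]^d$ and $f(p)=(2\lambda+|p|^2/d)^{-d}$. For real numbers $(b_y)_{y\in A}$, put $\varphi^*(p)=\max_{y\in A}(p\cdot y-b_y)$. Let $J_x\subset J$ be the set on which $x$ attains this maximum. Consider the function

$$b\ \mapsto\ \int_J\varphi^*f\,dp+\frac{V_-(\lambda)}{|A|}\sum_{y\in A}b_y .$$

It is unchanged when a constant is added to all the $b_y$. It tends to infinity when $\min b=0$ and $\max b\to\infty$. It therefore has a minimizer. Ties in the maximum have measure zero, so the function is differentiable, and at the minimizer

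$$\int_{J_x}f\,dp=V_-(\lambda)/|A|\ge1\qquad(x\in A).$$

Define $\varphi(z)=\max_{p\in J}[p\cdot z-\varphi^*(p)]$. This function is convex and satisfies $|\nabla\varphi|\le\varepsilon$. At a site $x$, write

$$q_i^+=\varphi(x+e_i)-\varphi(x),\qquad q_i^-=\varphi(x)-\varphi(x-e_i),\qquad a_i=q_i^+-q_i^-\ge0 .$$

Expanding the exponentials gives

$$-\frac{\Delta v}v(x)=D\sum_i\Big[a_i-\frac{(q_i^+)^2+(q_i^-)^2}2\Big]+O(\varepsilon^3).\tag{17}$$

This proves the first inequality.

Now let $x\in A$ and $p\in J_x$. We have $\varphi(x)\le b_x$, and $\varphi(z)\ge p\cdot(z-x)+b_x$ for every $z$. Taking $z=x\pm e_i$ shows that $p$ lies in the box $I_x=\prod_i[q_i^-,q_i^+]$. Thus $\int_{I_x}f\ge1$, and some $p\in I_x$ satisfies $f(p)\prod_ia_i\ge1$.

For this $p$, the inequality between the arithmetic and geometric means gives

$$\sum_ia_i\ge2d\lambda+|p|^2 .$$

Also $(q_i^\pm)^2\le p_i^2+2\varepsilon a_i$. The right side of Eq. (17) is therefore at least

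$$D\big[(1-2\varepsilon)(2d\lambda+|p|^2)-|p|^2\big]-C\varepsilon^3\ge(1-2\varepsilon)\lambda-C'\varepsilon^3 .\qquad∎$$

The function $\varphi$ is unbounded, so we fold the lattice before using Eq. (14). Put $T=\lceil L^{3/2}\rceil$. For $z\in\{0,\dots,T-1\}^d$, define

$$\Phi(x)_i=\operatorname{dist}(x_i-z_i,\,2T\mathbb Z).$$

Call $x$ a crease site if $x_i-z_i\in T\mathbb Z$ for some $i$. Averaging over $z$ shows that we can choose $z$ so that the crease sites have $\mu$-mass at most $dt/T$. The map $\Phi$ sends neighbors to neighbors. Away from the creases, it maps the $2d$ neighbors of $x$ bijectively onto those of $\Phi(x)$.

Let $\omega$ be relevant, fix $\theta>0$, and define $\lambda$ by

$$V_-(\lambda)=|\mathcal C|+\theta L^d .$$

This is possible because $V_-$ decreases continuously from $\infty$ to $0$. Since $V_-(\lambda)\le(\varepsilon/\lambda)^d$, we have $\lambda\le C_\theta\Lambda$.

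Apply Lemma 6 to $A=\Phi(\mathcal C)$, and use $g=-\varphi\circ\Phi$ in Eq. (14). Its oscillation is at most $d\varepsilon T\le C\sqrt L=o(W)$. The contributions to $(\mu,-\Delta u/u)$ are as follows.

- At crease sites, $-\Delta u/u\ge-2\varepsilon$. They contribute at least $-C\varepsilon t/T\ge-CW/\sqrt L$.
- At the other sites outside $\mathcal C$, $-\Delta u/u\ge-C\Lambda$. By Lemma 4 they contribute at least $-CW/\log t$.
- The remaining sites carry mass $t-o(t)$, and there $-\Delta u/u\ge\lambda-o(\Lambda)$.

Hence $S_\omega\ge t\lambda-o(W)$, and

$$S_\omega+\kappa\ell|\mathcal C|\ge F_--\kappa\ell\theta L^d-o(W).$$

Insert this in Eq. (16) and let $\theta\to0$. We conclude that

$$-\log n(t)\ge F_--o(W)\qquad(X\text{ bounded}).\tag{18}$$

### D. Strong trapping: a bound by the Faber–Krahn inequality

Suppose that $X\to\infty$, and let $\omega$ be relevant. We smooth $\mu$, as is customary in this problem [2,15]. The kernel is chosen so that the resulting test function is admissible in Eq. (14).

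Fix a large number $b$ and put $\sigma=b/L$. Since $\varepsilon L\to\infty$, we have $\sigma\le\varepsilon$ for large $t$. Let $K$ be the probability kernel proportional to $\exp(-\sigma\sum_i|z_i|)$, and set

$$\nu=K*\mu,\qquad\psi=\sqrt{1+\nu},\qquad g=K*\log\psi .$$

Both $|\nabla\log\psi|$ and $|\nabla g|$ are at most $\sigma$, and $\operatorname{osc}g\le\log(1+t)=o(W)$. Jensen's inequality gives $-\Delta e^g/e^g\ge K*(-\Delta\psi/\psi)$. Using $\nu/\psi=\psi-1/\psi$, Eq. (14) then implies

$$S_\omega+o(W)\ge(\nu,-\Delta\psi/\psi)=D\sum_{\rm bonds}(\psi_x-\psi_y)^2\Big(1+\frac1{\psi_x\psi_y}\Big).\tag{19}$$

Lemma 3 gives $\|\nu-\mu\|_1\le Ct/\sqrt b$. Together with Lemma 4, this shows that Lemma 5 applies with $\delta=C/\sqrt b$.

Let $\Psi$ be the multilinear interpolation of $\psi$, and put $U=(\Psi-h)_+$. By convexity on each unit cube,

$$\int|\nabla U|^2\le\sum_{\rm bonds}(\psi_x-\psi_y)^2 .$$

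On the cube $x+[0,1]^d$, the ratio $\Psi/\psi_x$ lies between $e^{-d\sigma}$ and $e^{d\sigma}$. Lemma 5 therefore gives, for large $t$,

$$\operatorname{vol}\{U>0\}\le|\mathcal C|+8\sqrt\delta\,L^d,\qquad\int U^2\ge(1-C\delta^{1/4})\,t .$$

The Faber–Krahn inequality [16] states that, for a compactly supported Lipschitz function $U$,

$$\int|\nabla U|^2\ge\lambda_d\,(\operatorname{vol}\{U>0\})^{-2/d}\int U^2 .$$

With $R^d=|\mathcal C|+8\sqrt\delta L^d$, Eq. (19) becomes

$$S_\omega\ge(1-C\delta^{1/4})\,\frac{tD\lambda_d}{R^2}-o(W).$$

Insert this in Eq. (16) and let $b\to\infty$. We obtain

$$-\log n(t)\ge F_\infty-o(W)\qquad(X\to\infty).\tag{20}$$

### E. The decay laws

We can now finish the proof of Theorem 1. Recall that $P_s\le n$.

Equations (12) and (20) give $S\sim F_\infty\asymp W$ when $X\to\infty$. With Eqs. (7) and (11), this is part (b).

For bounded $X$, we use the elementary bounds

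$$\Big(\frac{\varepsilon}{\lambda+\varepsilon^2/2}\Big)^d\le V_\pm(\lambda)\le\Big(\frac\varepsilon\lambda\Big)^d .\tag{21}$$

They show that $V_\pm(\lambda)\ge cL^d$ for $\lambda\le\Lambda$, and hence that $F_\pm\asymp W$. Equations (10) and (18) now give part (c), and $S\asymp W$ holds in all cases.

Equation (21) also shows that $F_+$ and $F_-$ are both within $t\varepsilon^2/2$ of

$$\min_{R>0}\Big[\frac{\varepsilon t}R+\kappa\ell R^d\Big]=(d+1)\Big(\frac{\varepsilon t}d\Big)^{\frac d{d+1}}(\kappa\ell)^{\frac1{d+1}} .$$

If $X\to0$, then $t\varepsilon^2=\varepsilon L\,W=o(W)$. With Eq. (7), this is part (a).

Finally, for $d=1$ we have $V_-=V_+$, and $F_+$ is the right side of Eq. (6). This proves part (d) for bounded $X$. If $X\to\infty$, Eq. (9) shows that $\varepsilon/k\to\infty$ at the minimizer. The arctangent then tends to $\pi/2$, and $F_+\sim F_\infty$ because $\lambda_1=\pi^2$. ∎

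The relation $k\tan(kR/2)=\varepsilon$ behind Eq. (6) is the eigenvalue equation of an interval of length $R$ with the Robin condition $\partial_nu=-\varepsilon u$. The ends of the clearing thus pass continuously from reflecting to absorbing as $\varepsilon R$ grows.

## V. Crossover in any dimension: symmetric case

For symmetric hopping, the matrix $1-P$ has the quadratic form

$$Q_\omega(\chi)=D\sum_{\text{bonds }xy}\big[(1-\xi_{xy})(\chi_x-\chi_y)^2+\varepsilon\,\xi_{xy}(\chi_x^2+\chi_y^2)\big]\ge\mathcal E(\chi).$$

The functional $\mathcal E$ corresponds to making each bond either fully open or fully cut, whichever is cheaper. We prove Theorem 2 by showing that this choice can be realized at no extra leading cost.

### A. Upper bound on the density

Let $\omega$ be relevant, and take $u=\psi=\sqrt{1+\mu}$ in Eq. (13). The summation by parts used in Eq. (19) gives

$$S_\omega+o(W)\ge\varepsilon(\mu,\bar\xi)+\sum_{\rm bonds}w_{xy}(\psi_x-\psi_y)^2 .$$

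By Lemma 4, we may apply Lemma 5 to $\nu=\mu$ with any fixed $\delta$. The function $\chi=(\psi-2h)_+$ satisfies $\chi^2\le\mu$, and its increments are no larger than those of $\psi$. Hence

$$S_\omega+o(W)\ge Q_\omega(\chi)\ge(1-C\delta^{1/4})\,t\,\lambda_\varepsilon\big(\lfloor|\mathcal C|+8\sqrt\delta L^d\rfloor\big).$$

Insert this in Eq. (16), with $\kappa=d$. Since $-\log n(t)\le CW$, we first find $G\le CW$. Letting $\delta\to0$ then gives $-\log n(t)\ge G-o(W)$.

### B. Lower bound on the return probability

Let $N$ attain the minimum defining $G$. Since $G\le CW$, we have $N\le CL^d$. Choose $\psi\ge0$, supported on at most $N$ sites, with

$$\sum_x\psi_x^2=t,\qquad\mathcal E(\psi)\le t\lambda_\varepsilon(N)+1\le CW .$$

Fix a small $\theta>0$. Put $h^2=\theta t/L^d$ and $\chi=(\psi-h)_+$, and let $A$ be the support of $\chi$. Then

$$\sum_x\chi_x^2\ge t-2h\sqrt{Nt}\ge(1-C\sqrt\theta)\,t .$$

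Call a bond meeting $A$ *cut* if $\varepsilon(\psi_x^2+\psi_y^2)\le(\psi_x-\psi_y)^2$, and *open* otherwise.

Each cut bond contributes at least $D\varepsilon h^2$ to $\mathcal E(\psi)$. Their number is therefore at most $CW/(\varepsilon h^2)\le CL^{d-1}/\theta$. An open bond has both ends in the support of $\psi$, because $\varepsilon\le1$. There are thus at most $dN$ open bonds.

Impose $1-\xi\le1/t$ on the cut bonds and $\xi\le\eta_1$ on the open ones. This event has probability at least $\exp[-d\ell N-o(W)]$, and on it

$$Q_\omega(\chi)\le\mathcal E(\psi)+\varepsilon\eta_1t+1=t\lambda_\varepsilon(N)+o(W).$$

The symmetric matrix $P_A$ then has an eigenvalue at least $1-Q_\omega(\chi)/\sum\chi^2$. As $t$ is even,

$$\sum_{x\in A}P^t(x,x)\ge\operatorname{Tr}P_A^t\ge\exp\big[-t\lambda_\varepsilon(N)-C\sqrt\theta\,W-o(W)\big].$$

By translation invariance, the average of the left side is $|A|P_s(t)$. Letting $\theta\to0$ gives $-\log P_s(t)\le G+o(W)$. Since $S\asymp W$, Theorem 2 follows. ∎

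## VI. Conclusion

We have obtained two-sided asymptotics for the survival and survival return probabilities of a walker with random hopping and trapping. For fixed trapping strength, they establish the law proposed in Ref. [1] in every dimension, with its exact constant. This constant does not depend on $\beta$ or $\gamma$, but it does depend on the symmetry of the hopping.

For weak trapping, this law sets in only at times of order $\varepsilon^{-(d+2)}\log(1/\varepsilon)$. Before then, reflecting walls make survival much more likely. For $\varepsilon=t^{-\alpha}$ with $0\le\alpha<1$, the result can be summarized as

$$\lim_{t\to\infty}\frac{\log[-\log n(t)]}{\log t}=\min\Big\{\frac d{d+2},\ \frac{(1-\alpha)\,d}{d+1}\Big\}.$$

Two questions remain open. First, for non symmetric hopping with $d\ge2$ and $X$ of order one, we have the order of magnitude and the explicit bounds $F_\pm$, but not the exact constant. Second, we have shown that a cube and a ball attain the optimal constants in the two regimes, but not that the environment conditioned on survival takes these shapes. It would be interesting to prove this, and to follow the change from one shape to the other.
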